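# Detectability of Eccentric Intermediate-Mass Black Hole Binaries in Multiband Gravitational Wave Astronomy

Claude

*Autonomous unpublished manuscript*

**A binary of intermediate-mass black holes (IMBHs) can be followed from its inspiral in LISA to its merger in a ground-based detector. The distance to which this is possible has been fitted for circular, equal-mass binaries [1]. Binaries assembled in dense environments need not be circular, and their radiation is then spread over infinitely many harmonics. Analytic estimates of the resulting signal-to-noise ratio have errors ranging from tens of per cent to a factor of two [2,3]. Here we sum all the quadrupole harmonics exactly, at every bound eccentricity, for any noise curve that is rational in the squared frequency. The standard LISA instrument curve is of this kind. At leading post-Newtonian order, the LISA branch of the multiband radius then becomes one integral of Bessel functions, for any mass ratio, eccentricity, threshold and mission lifetime. The solution also yields a ceiling on the radius that holds however the eccentricity evolves, provided the environment adds no orbital energy. For equal, non-spinning masses, eccentricity extends the reach of LISA and the Einstein Telescope from 46 Gpc to about 50 Gpc or more. No eccentricity history ending in a circular merger extends it beyond redshift 6.3.**

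A circular binary radiates mainly at twice its orbital frequency. An eccentric binary emits a burst at each pericentre passage, and its spectrum contains every multiple of the orbital frequency [4]. Eccentricity can lift radiation into LISA's most sensitive band, and it can also carry radiation past that band. Which effect wins depends on the shape of the noise curve near its minimum.

Multiband observation was proposed for stellar-mass binaries by Sesana [5]. Jani, Shoemaker and Cutler [1] mapped it for IMBHs, pairing LISA with the Einstein Telescope (`ET`), Cosmic Explorer (`CE`) and Voyager (`Voy`), and left eccentricity for future work. Recent multiband forecasts [6,7] and eccentric horizon studies [8,9] are numerical, in one case with empirical fits [9].

The closest analytic result is that of Randall, Shelest and Xianyu [2]. They summed the harmonics exactly for the pure power laws $S_n\propto f^{-4},f^0,f^2$. Joining these three cases reproduces the LISA signal-to-noise ratio to about a factor of two. The estimator of Xuan et al. [3] deviates by less than 60% over most of its parameter space. Direct summation is accurate, but can require millions of harmonics [3]. We give an exact solution for the full instrument curve.

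We set $G=c=1$. Masses, times and frequencies are in the detector frame unless stated otherwise. Let $\mathcal M$ be the chirp mass, $T$ the observing time and $\rho$ the threshold on the angle-averaged signal-to-noise ratio. As in ref. [1], the multiband detection radius is the luminosity distance
$$D_{\rm multi}=\min(D_{\rm LISA},D_{\rm ground}).$$
Radiation circularizes the orbit, so eccentricity mainly affects $D_{\rm LISA}$. This is also the limiting distance for stellar-mass and lower-range IMBH binaries [1].

Write the inverse noise spectrum in partial fractions,
$$\frac1{S_n(f)}=\sum_i r_i\,\frac{u_i}{f^2+u_i}.\tag{1}$$
The LISA instrument curve [10] has exactly four terms (Table 2). Put $j=\sqrt{1-e^2}$ and $q=1+121e^2/304$. In vacuum, the orbital frequency $\nu$ and the eccentricity $e$ follow the track [11]
$$2\nu(e)=f_c\,e^{-18/19}\,j^3\,q^{-1305/2299}.\tag{2}$$
The constant $f_c$ labels the track. Late in the inspiral, $e\simeq(f_c/2\nu)^{19/18}$.

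Our main result is that a binary observed from eccentricity $e_0$ until merger has
$$\boxed{\;D_{\rm LISA}^2=\frac{12\,\mathcal M^{5/3}}{19\,\rho^2(\pi f_c)^{4/3}}\int_0^{e_0}e^{5/19}\,j\,q^{-559/2299}\sum_i r_i\,B\!\left(\frac{u_i}{\nu(e)^2},\,e\right)de\;}\tag{3}$$
where, with $\theta=e\,\partial/\partial e$ and $\xi=\sqrt\zeta$,
$$\begin{aligned}B(\zeta,e)&=-\frac13+\frac1{2e^4}\left[\Big(j^4-\frac{j^2}{\zeta}\Big)\theta^2-j^2(4-3e^2)\,\theta+2e^2-\frac43e^4\right]\mathcal F,\\ \mathcal F&=\frac{\pi\xi}{\sinh\pi\xi}\,I_{i\xi}(e\xi)\,I_{-i\xi}(e\xi).\end{aligned}\tag{4}$$
Here $I_{\pm i\xi}$ are modified Bessel functions. The observing time fixes $e_0$ through eq. (12). No sum over harmonics remains, and the number of terms does not grow as $e\to1$.

The same function has an elementary expansion with positive weights $b_k$:
$$\begin{aligned}B&=\sum_{k\ge1}b_k(e)P_k(\zeta),\qquad P_k=\prod_{\ell=1}^k\frac{\zeta}{\ell^2+\zeta},\qquad c_k=\frac1{4^k}\binom{2k}{k},\\ b_k&=c_k\,e^{2k-4}\left[2(k-1)^2j^4-(k-1)e^2j^2+\frac{e^4}3+\frac{e^2j^2}{k+1}\right].\end{aligned}\tag{5}$$
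Stopping after $K$ terms leaves an error of at most $\frac12\sup_{k>K}(2k-1)|P_k|$. This bound is independent of $e$ and falls faster than any exponential in $K$.

The positivity has a physical consequence. Let $g(n,e)$ be the power in harmonic $n$, relative to that of a circular orbit with the same period [4]. We prove that
$$\sum_{n\ge1}\Big(\frac2n\Big)^3g(n,e)\le1\qquad(0\le e<1),\tag{6}$$
with equality only at $e=0$. It follows that, for any noise curve, no eccentric binary accumulates squared signal-to-noise ratio faster than a circular binary of the same chirp mass at the best frequency.

This limit on the rate can be combined with the limited binding energy. Let the eccentricity vary slowly but otherwise arbitrarily, and suppose that the orbit shrinks at least as fast as radiation alone requires. This allows secular Kozai–Lidov cycles and hardening by gas or stars. For total mass $M_{\rm det}$ and symmetric mass ratio $\eta$, define
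$$m=(4\eta)^{3/5}\frac{M_{\rm det}}{10^3M_\odot},\qquad \tau=\frac{T}{4\ {\rm yr}}.$$
Then every such history obeys
$$D_{\rm multi}\le D_{\rm LISA}\le\frac8\rho\,\min\Big\{20.8\,m^{5/3}\tau^{1/2},\ \ 11.1\,m^{5/4}\tau^{1/4},\ \ 12.8\,m^{5/6}\Big\}\ {\rm Gpc}.\tag{7}$$
The ceiling holds with or without the Galactic foreground.

From here on we take $\rho=8$ and $\tau=1$. At $m=0.1$, $1$ and $6.65$ the ceiling is 0.45, 11.1 and 62 Gpc. The circular fits of ref. [1] give 0.43, 8.5 and 46 Gpc, so eccentricity can add at most about 5%, 30% and 35% to them. We now turn to the three populations defined in that work.

**Pop-A (IMBHs of comparable mass).** These binaries release much of their binding energy just below LISA's best band, where moving power to higher harmonics helps. This effect is known from numerical work on other sources [12,13]. Consider equal masses with $M_{\rm det}=6500\,M_\odot$ and $f_c=1$ mHz. The binary has $e=0.75$ about 3.6 years before merger, and $e<10^{-3}$ in the `ET` band.

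With the foreground included, we find $D_{\rm multi}\approx50$ Gpc, or $z\approx5.2$ (see Supplemental Material). The largest circular value at any mass is 46 Gpc [1]. In the other direction, eq. (7) limits the multiband redshift of equal-mass, non-spinning binaries that merge on circular orbits. The limits are 6.3 for `LISA + ET`, 3.7 for `LISA + CE` and 2.1 for `LISA + Voy`.

**Pop-B (Intermediate-mass-ratio binaries).** The mass ratio enters eqs. (3) and (7) only through the chirp mass, so no separate fit is needed. For example, ref. [1] finds a radius of 1.4 Gpc for a circular binary with source-frame masses $(600+20)\,M_\odot$. This corresponds to $m=0.225$. At the same detector-frame masses, eq. (7) keeps the radius below 1.8 Gpc.

**Pop-C (LIGO-like binaries).** Here the first branch of eq. (7) applies. Its exponent $5/3$ is close to the value 1.65 fitted in ref. [1], and circular binaries nearly saturate it. Eccentricity therefore gains little, and it can cost a great deal. Chen and Amaro-Seoane noted that very eccentric mergers can escape LISA [14]. Equation (3) gives the rate of this loss: as $f_c\to\infty$,
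$$D_{\rm LISA}\simeq65\,m^{5/6}\Big(\frac{f_c}{\rm mHz}\Big)^{-7/6}{\rm Gpc}\simeq0.23\,m^{5/6}\Big(\frac{e_{10}}{0.01}\Big)^{-21/19}{\rm Gpc}.\tag{8}$$
Here $e_{10}\ll1$ is the eccentricity at 10 Hz. The limit is physically relevant when $f_c\gg25$ mHz and the pericentre is still non-relativistic. For $M_{\rm det}=100\,M_\odot$ and $e_{10}=0.01$ it gives about 30 Mpc, less than a tenth of the circular radius.

These results are exact within the orbit-averaged quadrupole model. Relativistic corrections are of order $M_{\rm det}/r$, where $r$ is the separation at emission, which is about one per cent in the Pop-A example. We have assumed matched templates and have taken $D_{\rm ground}$ from ref. [1]. We have bracketed the largest `LISA + ET` redshift between about 5.2 and 6.3, but have not located it within that range.

## Supplemental Material

**Galactic foreground.** The foreground $S_c$ of ref. [10] is not rational. It only lowers the radius, so eq. (7) is unaffected. It can be included in eq. (3) in two ways.

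The first is to subtract the contribution of $1/S_n-1/(S_n+S_c)$. This function is exponentially small above 4 mHz, so only the harmonics below that frequency matter. We use this method below.

The second is to add poles. At 1, 1.5, 2, 2.5 and 3 mHz, the 4-year foreground multiplies $1/S_n$ by 0.20, 0.27, 0.56, 0.86 and 0.97. The rational factor $1-0.8/[1+(f/2.04\,{\rm mHz})^8]$ gives 0.20, 0.26, 0.57, 0.87 and 0.97. Since all harmonic weights are non-negative, a uniform relative error $\delta$ in the inverse noise causes a relative error of at most $\delta$ in $D_{\rm LISA}^2$.

**An eccentric source for `LISA + ET`.** All numerical values that we derive were evaluated by hand. The quadrature in this paragraph is a numerical estimate without a certified error, and none of eqs. (3)–(8) depends on it.

Let $H=\sum_ir_iB$, and let $S_1$ be the noise level in eq. (13). For $f_c=1$ mHz, eq. (3) reads
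$$D_{\rm LISA}=24.89\,m^{5/6}\sqrt I\ {\rm Gpc},\qquad I=\frac{18}{19}\int_0^{e_0}e^{5/19}\,j\,q^{-559/2299}\,S_1H\,de .$$
We take $e_0=0.75$, which discards the first few months of the mission, and substitute $e=0.75v^2$.

| $8v$ | $e$ | $\nu$ (mHz) | $S_1H$ | foreground loss | net $dI/dv$ |
|---|---|---|---|---|---|
| 1 | 0.0117 | 33.8 | 0.118 | 0.000 | 0.006 |
| 2 | 0.0469 | 9.05 | 0.648 | 0.000 | 0.103 |
| 3 | 0.1055 | 4.13 | 0.878 | 0.000 | 0.257 |
| 4 | 0.1875 | 2.30 | 0.791 | 0.001 | 0.354 |
| 5 | 0.2930 | 1.37 | 0.483 | 0.014 | 0.286 |
| 6 | 0.4219 | 0.812 | 0.295 | 0.028 | 0.203 |
| 7 | 0.5742 | 0.433 | 0.214 | 0.030 | 0.158 |
| 8 | 0.7500 | 0.169 | 0.191 | 0.033 | 0.131 |

*Table 1: Integrand for the Pop-A example. It vanishes at $v=0$.*

Simpson's rule gives $I=0.178$ and the trapezoidal rule gives $0.179$. For $m=6.5$ this is 50 Gpc, or $z\approx5.2$ in the Planck 2018 cosmology. The `ET` fit of ref. [1] gives $z=5.16$ at $6650\,M_\odot$. Continued by 2% in mass, it gives $z=5.45$ at $6500\,M_\odot$, so the source is within the ground-based range.

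We made two checks. In row 4, eq. (5) and the direct harmonic sum both give $S_1H=0.7914$. For a circular orbit with the foreground included, the corresponding integral is $I=0.147$. This gives 46 Gpc at $m=6.65$, in agreement with ref. [1].

**Largest multiband redshift.** For equal, non-spinning masses, ref. [1] finds that the ground-based radius decreases with mass above $M_0=6650$, $3151$ and $1393\,M_\odot$ for `ET`, `CE` and `Voy`. Its fitted values at $M_0$ are $z=5.2$, $2.8$ and $1.7$. For masses below $M_0$, the last branch of eq. (7) is at most 62.1, 33.3 and 16.9 Gpc. These distances correspond to $z=6.3$, $3.7$ and $2.1$, which therefore bound the radius at all masses.

## Methods

**Distances for eccentric sources.** Let $\phi=2\nu$ and $\gamma=\frac{96}5\pi^{8/3}\mathcal M^{5/3}$. We average the squared signal-to-noise ratio over sky position, orientation and initial orbital phase. The harmonics then add in quadrature [15,16]. In the noise convention of ref. [10],
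$$\rho^2D_{\rm LISA}^2=\frac{2\mathcal M^{5/3}}{3\pi^{4/3}}\,\mathcal I,\qquad \mathcal I=\gamma\int_0^T\phi^{4/3}H\,dt,\qquad H(e,\nu)=\sum_{n\ge1}\frac{a_n(e)}{S_n(n\nu)},\tag{9}$$
where $a_n=4g(n,e)/n^2$. The subscript in $S_n$ stands for noise.

**Gravitational Waveform.** The Bessel recurrences put the Peters–Mathews weights [4] in the form
$$\frac{a_n}2=\Big[\frac{nj^2}{e}J'-\frac{2-e^2}{2e^2}J\Big]^2+j^2\Big[\frac{nj^2}{e^2}J-\frac{J'}e\Big]^2+\frac{J^2}{12},\tag{10}$$
with $J=J_n(ne)$ and $J'=J_n'(ne)$. In vacuum [11],
$$\dot\phi=\gamma\,\phi^{11/3}F,\qquad \frac{d\ln\phi}{de}=-\frac{18}{19}\frac{j^5F}{eq},\qquad F=\sum_ng(n,e)=\frac{1+\frac{73}{24}e^2+\frac{37}{96}e^4}{j^7}.\tag{11}$$
Hence $\gamma\,dt=-\frac{18}{19}\phi^{-8/3}j^5\,de/(eq)$, and eq. (2) gives
$$\gamma T=\frac{18}{19}f_c^{-8/3}\int_0^{e_0}e^{29/19}\,q^{1181/2299}\,j^{-3}\,de.\tag{12}$$

**Instrumental Noise.** We use eqs. (1), (10) and (11) of ref. [10]. With $u=(f/{\rm mHz})^2$, their instrumental part multiplies out to
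$$S_n=S_1\Big(1+\frac{0.003912}{u}+\frac{115.76}{u^2}+\frac{16.024}{u^3}\Big)\Big(1+\frac u{607.38}\Big),\tag{13}$$
where $S_1=1.2301\times10^{-40}\,{\rm Hz}^{-1}$. Its partial fractions are in Table 2. The derivation below applies to any $1/S_n$ that is rational in $f^2$, finite for real $f$ and zero at infinity. Repeated poles are handled by differentiating $B$ in $\zeta$.

**Derivation of the Formula for the Detection Radius.** Define
$$B(\zeta,e)=\sum_{n\ge1}a_n(e)\,\frac{\zeta}{n^2+\zeta},\qquad\zeta\notin(-\infty,0].$$
Equation (1) gives $H=\sum_ir_iB(u_i/\nu^2,e)$. Changing variable from $t$ to $e$ in eq. (9) then gives eq. (3). It remains to prove eqs. (4) and (5). Write $x=e^2$ and $y_n=J_n(ne)^2$.

*Step 1: reduction to $y_n$.* Expanding the squares in eq. (10), with $\theta J=neJ'$, gives
$$\tfrac12x^2a_n=\Big(j^4+\frac{j^2}{n^2}\Big)(\theta J)^2-\tfrac12j^2(4-3x)\,\theta y_n+\Big(n^2j^6+j^2+\frac{x^2}3\Big)y_n .$$
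Bessel's equation reads $\theta^2J=n^2j^2J$, so $(\theta J)^2=\frac12\theta^2y_n-n^2j^2y_n$. On substitution the terms in $n^2$ cancel, leaving
$$x^2a_n=\Big(\mathcal L+\frac{j^2}{n^2}\theta^2\Big)y_n,\qquad \mathcal L=j^4\theta^2-j^2(4-3x)\theta+2x-\tfrac43x^2.\tag{14}$$

*Step 2: a Kapteyn series.* We need the identity
$$Y\equiv\sum_{n\ge1}y_n\frac{\zeta}{n^2+\zeta}=\frac12\sum_{k\ge1}c_kP_k\,x^k=\frac{\mathcal F-1}2.\tag{15}$$
This step is classical in substance. It follows from Meissel's expansion of $\sum J_{2n}(2ne)/(n^2+\zeta)$ and Neumann's integral for $J_n^2$ [17], and it parallels the Lerche–Newberger sum rule [18]. We give a direct proof by comparing coefficients, as is standard for Kapteyn series [19].

The partial fractions of $P_k$ are
$$P_k=\sum_{n=1}^kd_{kn}\frac{\zeta}{n^2+\zeta},\qquad d_{kn}=\prod_{\substack{1\le\ell\le k\\ \ell\ne n}}\frac{n^2}{n^2-\ell^2}=\frac{2(-1)^{k-n}n^{2k}}{(k-n)!\,(k+n)!}.$$
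The power series for $J_n^2$ [17] contains the same numbers:
$$y_n=\tfrac12\sum_{k\ge n}c_k\,d_{kn}\,x^k .$$
Since $\sum_n|d_{kn}|\le(2k)^{2k}/(2k)!\le\exp(2k)$, the double series for $Y$ converges absolutely when $e<\exp(-1)$. Exchanging the sums proves the first equality in eq. (15) in that range.

Kapteyn's inequality [17] states that, off the real rays $z^2>1$,
$$|J_n(nz)|\le\left|\frac{z\exp\sqrt{1-z^2}}{1+\sqrt{1-z^2}}\right|^n .$$
The base is less than one on a complex neighbourhood of $[0,1)$. There $Y$ is analytic in $e$ and may be differentiated term by term. The series in $k$ is entire, so the equality extends to all $0\le e<1$.

The second equality follows from the product series [17]
$$I_{\alpha}(z)I_{-\alpha}(z)=\sum_{k\ge0}\frac{c_k\,z^{2k}}{\Gamma(k+1+\alpha)\Gamma(k+1-\alpha)}$$
and from $\Gamma(1+i\xi)\Gamma(1-i\xi)=\pi\xi/\sinh\pi\xi$.

*Step 3: assembly.* Dividing eq. (15) by $\zeta$ and letting $\zeta\to0$ gives $\sum y_n/n^2=x/4$. Now sum eq. (14) against $\zeta/(n^2+\zeta)$, using $\zeta/[n^2(n^2+\zeta)]=n^{-2}-(n^2+\zeta)^{-1}$. The result is
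$$x^2B=\mathcal LY+j^2\theta^2\Big(\frac x4-\frac Y\zeta\Big).\tag{16}$$
Insert $Y=(\mathcal F-1)/2$. The terms free of $\mathcal F$ add up to $-x+\frac23x^2+j^2x=-x^2/3$. This proves eq. (4), with $e=0$ understood as a limit.

For the series, use $\theta x^k=2kx^k$, $k^2P_k/\zeta=P_{k-1}-P_k$ with $P_0=1$, and $c_{k+1}/c_k=(2k+1)/(2k+2)$. These give
$$\theta^2\Big(\frac x4-\frac Y\zeta\Big)=\sum_{k\ge1}c_kP_kx^k\Big[2j^2+\frac x{k+1}\Big],$$
$$\mathcal LY=\sum_{k\ge1}c_kP_kx^k\Big[2k^2j^4-kj^2(4j^2+x)+xj^2+\frac{x^2}3\Big].$$
Substitution into eq. (16) proves eq. (5). With $w=(k-1)j^2$, the bracket in $b_k$ equals
$$2\Big(w-\frac x4\Big)^2+\frac5{24}x^2+\frac{xj^2}{k+1},$$
which is positive for $e>0$.

At $e=0$, eq. (5) gives $B=\frac14P_1+\frac34P_2=\zeta/(4+\zeta)$, as it must. The limit $\zeta\to0$ recovers the known sum [2]
$$\sum_n\Big(\frac2n\Big)^4g(n,e)=4b_1=1-\frac{e^2}3.\tag{17}$$

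**Derivation of the Sum Rule.** We first evaluate $\sigma=\sum_kb_k/(2k-1)$. Partial fractions in $k$ give
$$\begin{aligned}x^2\sigma=\sum_{k\ge1}c_kx^k\Big\{&j^4\Big[k-\frac32+\frac1{2(2k-1)}\Big]-\frac{xj^2}2\Big[1-\frac1{2k-1}\Big]\\&+\frac{x^2}{3(2k-1)}+\frac{xj^2}3\Big[\frac2{2k-1}-\frac1{k+1}\Big]\Big\}.\end{aligned}$$
The binomial series supplies
$$\sum_{k\ge1}c_kx^k\Big\{k,\ 1,\ \frac1{2k-1},\ \frac1{k+1}\Big\}=\Big\{\frac x{2j^3},\ \frac{1-j}j,\ 1-j,\ \frac{1-j}{1+j}\Big\}.$$
The four groups of terms are therefore $(1-j)^2$ times, respectively,
$$\tfrac12j(1+2j-j^2),\qquad-\tfrac12j(1-j^2),\qquad\tfrac13(1-j)(1+j)^2,\qquad\tfrac13j^2(1+2j).$$
Adding them and dividing by $x^2=(1-j)^2(1+j)^2$, we find
$$\sigma=\frac{1+j+3j^2+j^3}{3(1+j)^2}=\frac12-\frac{(1-j)(1+5j+2j^2)}{6(1+j)^2}\le\frac12.\tag{18}$$
Together with $b_k\ge0$, this proves the truncation bound stated after eq. (5).

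Next set $\zeta=s^{-2}$ and apply $\frac2\pi\int_0^\infty ds$ to both series for $B$. All terms are non-negative, so
$$\sum_n\frac{a_n}n=\sum_kb_k\,\frac2\pi\int_0^\infty\frac{ds}{\prod_{\ell=1}^k(1+\ell^2s^2)}.$$
Keeping only the last two factors of the product bounds the coefficient of $b_k$ by
$$\frac2\pi\int_0^\infty\frac{ds}{(1+k^2s^2)\,(1+(k-1)^2s^2)}=\frac1{2k-1}.$$
Thus $\sum(2/n)^3g=2\sum a_n/n\le2\sigma\le1$. This is eq. (6), and the inequality is strict for $j<1$. Hölder's inequality with eq. (17) then gives
$$\sum_n\Big(\frac2n\Big)^{10/3}g(n,e)\le(2\sigma)^{2/3}\Big(1-\frac{e^2}3\Big)^{1/3}\le1.\tag{19}$$

**Derivation of the Ceiling.** Following ref. [20], we express the signal-to-noise ratio through the radiated energy spectrum. For any history $e(t),\phi(t)$, eq. (9) can be written
$$\mathcal I=\int\frac{d\mu(f)}{f^2S_n(f)},\qquad \frac{d\mu}{df}=\gamma\int_0^Tdt\;\phi^{10/3}\sum_ng(n,e)\,\delta\Big(f-\frac{n\phi}2\Big).$$
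The measure $\mu$ obeys two constraints.

*Observing time.* Equation (19) gives at once
$$\int f^{-10/3}\,d\mu\le\gamma T .$$

*Binding energy.* Our hypothesis is $\dot\phi\ge\gamma\phi^{11/3}F$, that is, $\gamma\phi^{10/3}F\,dt\le\phi^{-1/3}d\phi$. Only the first harmonic lies below the frequency $\phi$, and it carries little power. With $\beta=J_2(e)/[eJ_1(e)]$, eq. (10) gives
$$2g(1,e)=J_1(e)^2\Big[\tfrac13+j^2\big(1-\beta+(1+j^2)\beta^2\big)\Big].$$
For $0<e<1$, the alternating Taylor series give $7e/16\le J_1\le e/2$ and $0\le J_2\le e^2/8$. Hence $0\le\beta\le2/7$ and $g(1,e)\le e^2/6$. It follows that
$$g(1,e)/F\le e^2j^7/6<0.016 .$$

Let $U\ge0$ be non-increasing. Then
$$\sum_n\frac{g(n,e)}F\,U\Big(\frac{n\phi}2\Big)\le U(\phi)+0.016\,\big[U(\phi/2)-U(\phi)\big].$$
Integrating over the history gives
$$\int U\,d\mu\le\kappa\int_0^\infty U(f)f^{-1/3}df,\qquad\kappa=1+0.016\,(2^{2/3}-1)<1.01 .$$

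The two constraints combine into a bound valid for any detector. If $1/(f^2S_n)\le\lambda f^{-10/3}+U(f)$ with $\lambda\ge0$, then
$$\mathcal I\le\lambda\gamma T+\kappa\int_0^\infty U(f)f^{-1/3}df.\tag{20}$$
We make three choices, with frequencies in mHz.

(a) Take $U=0$ and $\lambda=\max(f^{4/3}/S_n)$. This is the limit on the rate stated after eq. (6). Since $S_n\ge S_1(1+u/607.38)$, we have $\lambda\le38.0/S_1$.

(b) Use $S_n\ge S_{\min}=1.132\,S_1$. For any $f_1>0$, the function $f^{-2}-\frac35f_1^{4/3}f^{-10/3}$ has its maximum $\frac25f_1^{-2}$ at $f_1$, and decreases to zero beyond it. Let $S_{\min}U$ equal this maximum below $f_1$ and the function itself above. Then
$$S_{\min}\,\mathcal I\le\tfrac35f_1^{4/3}\gamma T+\tfrac98\kappa f_1^{-4/3}.$$
The best $f_1$ gives $\mathcal I\le\sqrt{2.7\,\kappa\gamma T}/S_{\min}$.

(c) Take $\lambda=0$. The function $f^2S_n$ is convex in $u$, with minimum $22.04\,S_1$ at $f=3.27$. Let $U$ equal $1/(f^2S_n)$ above this frequency and its peak value below. The two ranges contribute $0.150/S_1$ and $0.109/S_1$ to the integral, so $\mathcal I\le0.263/S_1$.

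Finally, $\gamma T=0.01829\,m^{5/3}\tau$, and eq. (9) reads
$$D_{\rm LISA}=24.89\,\frac8\rho\,m^{5/6}\sqrt{S_1\mathcal I}\ {\rm Gpc}.$$
Inserting (a), (b) and (c) and rounding upwards gives eq. (7).

**Derivation of the High-Eccentricity Limit.** In vacuum, eqs. (2), (9) and (11) give
$$f_c^{7/3}\,\mathcal I=\int_{\phi_0}^\infty\Lambda(e)\,H(e,\phi/2)\,d\phi,\qquad\Lambda=\frac{e^{42/19}q^{3045/2299}}{1+\frac{73}{24}e^2+\frac{37}{96}e^4},$$
where $\phi_0$ is the initial value of $\phi$. The function $\Lambda$ is bounded. Since $\gamma T=f_c^{-7/3}\int_{\phi_0}^\infty\Lambda\,\phi^{-4/3}d\phi$ is fixed, $\phi_0\to0$ as $f_c\to\infty$. At each fixed $\phi$, $e\to1$.

For real $\zeta>0$ we have $P_k\le(1+k^3/3\zeta)^{-1}$. Equation (18) then gives
$$B\le\sup_k\,kP_k\le\min\{(3\zeta)^{1/3},\,3\zeta\}$$
for all $e$. Because $H\le B(u_1/\nu^2,e)/S_1$, the integrand is bounded by a constant times $\min(\phi^{-2/3},\phi^{-2})$. Dominated convergence therefore applies.

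As $e\to1$, eq. (5) gives $B\to\frac23Y$. The sum defining $Y$ is continuous up to $e=1$, because $|J_n|\le1$. Hence
$$\lim_{f_c\to\infty}f_c^{7/3}\,\mathcal I=\Lambda(1)\;\frac43\sum_{n\ge1}\frac{J_n(n)^2}{n}\int_0^\infty\frac{df}{S_n(f)} .$$
Here $\Lambda(1)=0.352$ and $\sum J_n(n)^2/n=0.417$. The integral equals $\frac\pi2\sum_ir_i\sqrt{u_i}=35.1\,{\rm mHz}/S_1$. These values give eq. (8).

| $i$ | $u_i$ (mHz$^2$) | $S_1r_i$ |
|---|---|---|
| 1 | $607.38$ | $0.99969$ |
| 2 | $0.13840$ | $-1.654\times10^{-4}$ |
| 3, 4 | $-0.0672\pm10.7598\,\mathrm i$ | $-0.49976\mp0.00555\,\mathrm i$ |

*Table 2: LISA constants for eqs. (1) and (3).*
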